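\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newtheorem{Exa}{Example}[section]
\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title[Nonstationary Gabor Expansions Beyond the Painless Case]{Sparse Nonstationary Gabor Expansions Beyond the Painless Case}
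\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ottosen and Nielsen showed that the coefficients of a painless nonstationary Gabor frame give equivalent norms on the associated decomposition spaces. We remove the painless assumption and put no oversampling condition in its place. For smooth windows adapted to any structured covering, we prove that the norm equivalence holds for all $0<p,q\le\infty$ and all tempered weights if and only if it holds for $p=q=2$ and all tempered weights. For a single Besov space we find the optimal interval of Sobolev spaces on which it suffices to test. Finally, we show that the frame inequality in $L^2$ alone is sufficient precisely when the covering satisfies a subexponential growth condition.
\end{abstract}

\maketitle

\section{Introduction}
Nonstationary Gabor frames (NSGFs) allow the bandwidth of the window and the time step to vary with frequency \cite{BDJHV}. Gabor frames, wavelet frames and the intermediate $\alpha$-modulation frames are all of this type. Each such frame comes with a covering $\cQ=\{Q_i\}_{i\in I}$ of the frequency domain, and hence with a scale of decomposition spaces $D(\cQ,L^p,\ell^q_w)$ in the sense of Feichtinger \& Gr\"obner \cite{FG}. Building on work of Borup \& Nielsen \cite{BN}, Ottosen \& Nielsen \cite[Theorem 5.1]{ON} proved that
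\begin{equation}\label{eq:intro}
\norm{f}_{D(\cQ,L^p,\ell^q_w)}\asymp\Big\|\Big\{w_i|Q_i|^{1/2-1/p}\,\big\|\{\ip{f,h_{i,n}}\}_n\big\|_{\ell^p}\Big\}_{i\in I}\Big\|_{\ell^q}
\end{equation}
for coverings by cubes, power weights and $0<p,q<\infty$. Their frames are \emph{painless}: the windows are band-limited and sampled without aliasing, so that the frame operator is a Fourier multiplier.

Outside the painless case, the known results for general coverings are perturbative. Fornasier \cite{For} and Nielsen \& Rasmussen \cite{NR} perturb band-limited frames. Voigtlaender \cite{Voi} proves \eqref{eq:intro} for general windows and sufficiently small time steps. Romero, van Velthoven \& Voigtlaender \cite{RVV} invert the frame operator for $1\le p,q\le\infty$ when its aliasing terms are small, which again holds on sufficiently fine lattices. For the uniform covering no smallness is needed, by the theory of localized frames \cite{Gro,GL}. For the dyadic covering, on the other hand, there are smooth wavelet frames for $L^2$ whose frame operator is not invertible on $L^p$. These examples go back to Tchamitchian and Lemari\'e, see \cite[Chapter 4]{Mey}, and they are cited in \cite{RVV} as the obstacle to using spectral invariance for general coverings.

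The main contribution of this paper is to give necessary and sufficient conditions that involve no smallness. We work with smooth windows adapted to an arbitrary, possibly anisotropic, structured covering, and prove three results.
\begin{enumerate}
\item If \eqref{eq:intro} holds for one pair $(p,q)$ and all tempered weights, then it holds for all $0<p,q\le\infty$ and all tempered weights (Theorem \ref{The:A}). For coverings by cubes it is enough to test $p=q=2$ and the weights $|Q_i|^t$, $t\in\R$. A painless frame passes this test by Parseval's identity, so the theorem of \cite{ON} is a special case.
\item For coverings by cubes and a single space, an explicit compact interval of $t$ suffices (Theorem \ref{The:B}). In particular, \eqref{eq:intro} holds on $B^s_{p,q}(\R^d)$ if it holds on the Sobolev spaces of every order between $s$ and $s+d(1/2-1/p)$. No point of this interval can be omitted.
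\item Every adapted frame for $L^2$ satisfies \eqref{eq:intro} on the whole scale if and only if the covering is \emph{subexponential} (Theorem \ref{The:C}). The frame operator is then invertible on all the spaces. If the bandwidth at frequency $\xi$ is a regular function of $|\xi|$, the condition says exactly that the bandwidth is $o(|\xi|)$. Among such coverings, the wavelet (or constant-Q) covering is thus the only exception.
\end{enumerate}

The first two results use Sj\"ostrand's method of commuting a matrix with slowly varying cutoffs \cite{Sjo}. It is known that $\ell^p$-stability of a localized matrix is independent of $p$ when the index set is Euclidean or doubling \cite{ABK,SS,Tes}. This is false for our index sets, and we compensate by letting the shape of the cutoff depend on the frequency band. Sufficiency in the third result is proved by the conjugation argument of Combes \& Thomas \cite{CT}. It is related to the Wiener lemmas in \cite{Jaf,GL,Sun} and, for $\alpha$-modulation coverings, to the spectral invariance of pseudodifferential operators \cite{Bea}. Localization of dual frames with a loss in the rate of decay is studied in \cite{GV}. Unlike \cite{Voi,RVV}, we do not track constants or the amount of smoothness required of the windows.

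The article is organized as follows. Sections \ref{Sec:2} and \ref{Sec:3} introduce the spaces and the frames, and reduce \eqref{eq:intro} to a lower bound for a matrix. Section \ref{Sec:4} studies such lower bounds. The first two results are proved in Section \ref{Sec:5} and the third in Section \ref{Sec:6}. Section \ref{Sec:7} records the consequence for thresholding.

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$, $\varphi(D)f=\mathcal F^{-1}(\varphi\hat f)$, $\tau_xf=f(\cdot-x)$ and $a_+=\max(a,0)$. The relation $F\lesssim G$ means $F\le CG$ with a constant independent of the variables in question, and $F\asymp G$ means $F\lesssim G\lesssim F$. A function on an index set is identified with the corresponding multiplication operator. An operator $M$ is \emph{bounded below} if $\norm{c}\lesssim\norm{Mc}$.

\section{Decomposition Spaces}\label{Sec:2}
\subsection{Structured coverings and weights}
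The following definition includes the coverings of \cite[Definition 2.2]{ON}.

\begin{Def}[Structured covering]
Let $T_i\xi=A_i\xi+\xi_i$, $i\in I$, be countably many invertible affine maps, and let $P,Q\subset\R^d$ be bounded open sets with $\overline P\subset Q$. The sets $Q_i=T_iQ$ form a \emph{structured covering} $\cQ$ if
\begin{enumerate}
\item the sets $T_iP$ cover $\R^d$, and each $Q_i$ meets at most $n_0$ of the sets $Q_j$;
\item $\norm{A_i^{-1}A_j}\lesssim1$ whenever $Q_i\cap Q_j\ne\emptyset$;
\item $\norm{A_i^{-1}}\lesssim1$, and $1+|\xi|\asymp1+|\xi'|$ for $\xi,\xi'\in Q_i$.
\end{enumerate}
\end{Def}

After composing the $T_i$ with a fixed translation and dilation, we may assume that $0\in P$ and $\overline Q\subset(-\frac12,\frac12)^d$. Put $|T_i|=|\det A_i|$ and $\omega_i=1+|\xi_i|$, and note that $\norm{A_i}\lesssim\omega_i$. We call $\cQ$ \emph{isotropic} if $A_i=r_i\Id$ with $r_i>0$, and \emph{dyadic} if in addition $r_i\asymp\omega_i$. The coverings by cubes in \cite[Theorem 5.1]{ON} are isotropic.

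A \emph{cell} is a pair $\lambda=(A,z)$ with $A$ invertible and $z=(\xi,x)\in\R^{2d}$. Let $|z|_A=|A^{-1}\xi|+|A^tx|$. For cells $\lambda=(A,z)$ and $\mu=(B,z')$ we define
\[
\kappa(\lambda,\mu)=\max(\norm{A^{-1}B},\norm{B^{-1}A}),\qquad W(\lambda,\mu)=\kappa(\lambda,\mu)+|z-z'|_A+|z-z'|_B.
\]
We also write $\kappa(A,B)$ for the first quantity. Both functions are symmetric, at least $1$, and equal to $1$ on the diagonal. Since $|z|_A\le\kappa(A,B)|z|_B$, expanding the product gives
\begin{equation}\label{eq:sub}
W(\lambda,\nu)\le W(\lambda,\mu)W(\mu,\nu),
\end{equation}
and $\kappa$ satisfies the same inequality. For $i,j\in I$, let $\kappa(i,j)$ and $\Delta(i,j)$ be the values of $\kappa$ and $W$ at the cells $(A_i,(\xi_i,0))$ and $(A_j,(\xi_j,0))$. Then $\Delta(i,j)\lesssim1$ if $Q_i$ meets $Q_j$, and $\Delta(o,j)\asymp\omega_j$ for a fixed $o\in I$. If $\Delta(i,j)\le R$, then $T_i^{-1}Q_j$ has volume $\gtrsim R^{-d}$ and lies in $B(0,CR)$. Bounded overlap therefore gives
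\begin{equation}\label{eq:count}
\#\{j:\Delta(i,j)\le R\}\lesssim R^{2d}.
\end{equation}

A weight $w:I\to(0,\infty)$ is \emph{tempered} if $w_i\le C\Delta(i,j)^Nw_j$ for some $C,N$ and all $i,j$. We write $w\in\cW_N$ if this holds with $C=1$. The weights $\omega^s|T|^t$, $s,t\in\R$, are tempered. We shall use the following uniform boundedness principle twice.

\begin{Lem}\label{Lem:Baire}
Let $K$ be a finite non-negative function on the tempered weights. Assume that $K(v')\le K(v)\sup(v'/v)\sup(v/v')$ whenever $v\asymp v'$, and that $K$ is lower semicontinuous on each $\cW_N$ under pointwise convergence. Then $K$ is bounded on each $\cW_N$.
\end{Lem}
\begin{proof}
The set $\{v\in\cW_{3N}:v_o=1\}$ is compact and metrizable. By Baire's theorem there are an element $v^0$ of it, a finite set $J\ni o$ and a constant $K_0$ such that $K(v')\le K_0$ for all $v'\in\cW_{3N}$ that agree with $v^0$ on $J$. Let $R=\max_{i\in J}\Delta(o,i)$. Given $v\in\cW_N$, normalized by $v_o=1$, put $v'=v^0$ on $J$ and $v'_j=v_j$ if $\Delta(o,j)>R^3$. For such $j$ and $i\in J$,
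\[
|\log v'_i-\log v'_j|\le3N\log R+N\log\Delta(o,j)\le3N\log\frac{\Delta(o,j)}R\le3N\log\Delta(i,j).
\]
So $\log v'$ is $3N$-Lipschitz for the pseudometric $\log\Delta$, and it extends to $I$ with the same constant. The extension satisfies $R^{-12N}\le v'/v\le R^{12N}$, whence $K(v)\le R^{24N}K_0$.
\end{proof}

\subsection{Sequence spaces}
By an \emph{index set} we mean a countable set in which each element $\lambda$ has a \emph{band} $i\in I$ and a position $x_\lambda\in\R^d$. We require that, uniformly in $i$ and $y$, only boundedly many elements of band $i$ satisfy $|A_i^t(x_\lambda-y)|\le1$. We associate to $\lambda$ the cell $(A_i,z_\lambda)$, where $z_\lambda=(\xi_i,x_\lambda)$. By \eqref{eq:count}, at most $CR^{3d}$ elements $\mu$ satisfy $W(\lambda,\mu)\le R$. Hence
\begin{equation}\label{eq:sum}
\sup_i\sum_j\Delta(i,j)^{-N}+\sup_\lambda\sum_\mu W(\lambda,\mu)^{-N}<\infty\quad\text{for large }N.
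\end{equation}
Let $c|_i$ be the restriction of a sequence $c$ to band $i$, and set
\[
\norm{c}_{\ell^{p,q}_v}=\big\|\{v_i\norm{c|_i}_{\ell^p}\}_{i\in I}\big\|_{\ell^q},\qquad0<p,q\le\infty.
\]
The $\rho$-th power of this quasi-norm is subadditive for $0<\rho\le\min(1,p,q)$. A matrix $M$ between two index sets is \emph{almost diagonal} if $|M_{\lambda\mu}|\le C_NW(\lambda,\mu)^{-N}$ for every $N$. This class is closed under adjoints, products and conjugation by tempered weights.

\begin{Lem}\label{Lem:Schur}
Given $p,q$ and a tempered $v$, there is an $N$ such that the matrices with $|M_{\lambda\mu}|\le W(\lambda,\mu)^{-2N}$ are uniformly bounded on $\ell^{p,q}_v$.
\end{Lem}
\begin{proof}
Let $\rho=\min(1,p,q)$. Since $W\ge\Delta$, the part of $M$ mapping band $j$ to band $i$ has norm $\lesssim\Delta(i,j)^{-N}$ on $\ell^p$. This follows from \eqref{eq:sum} by Schur's test if $p\ge1$, and by the $p$-triangle inequality if $p<1$. Thus $\norm{(Mc)|_i}_p^\rho\lesssim\sum_j\Delta(i,j)^{-N\rho}\norm{c|_j}_p^\rho$. Multiply by $v_i^\rho$ and apply Schur's test in $\ell^{q/\rho}$.
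\end{proof}

\subsection{Definition of decomposition spaces}
It is convenient to use a partition of unity in which every band has a small region to itself.

\begin{Lem}\label{Lem:PU}
There are $\delta>0$, disjoint sets $O_i=T_iB(y_i,\delta)\subset Q_i$ and functions $\varphi_i\ge0$ such that $\sum_i\varphi_i^2=1$, $\varphi_i=1$ on $O_i$, and $\{\varphi_i\circ T_i\}_i$ is bounded in $C_c^\infty(Q)$.
\end{Lem}
\begin{proof}
Choose the $y_i$ successively, in a fixed ball with closure in $P$, so that the sets $T_iB(y_i,2\delta)\subset T_iP$ are disjoint. This is possible for small $\delta$, because earlier choices exclude at most $n_0$ balls of radius $O(\delta)$. Take smooth functions $\Phi,\theta$ with values in $[0,1]$, compactly supported in $Q$ and $B(0,2\delta)$, and equal to $1$ on $P$ and $B(0,\delta)$, respectively. Put
\[
\Phi_i(\xi)=\Phi(T_i^{-1}\xi)\Big(1-\sum_{j\ne i}\theta(T_j^{-1}\xi-y_j)\Big).
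\]
At each point some $\Phi_i$ equals $1$, and $\varphi_i=\Phi_i(\sum_j\Phi_j^2)^{-1/2}$ has the stated properties.
\end{proof}

\begin{Def}[Decomposition space]
For $0<p,q\le\infty$ and tempered $w$, the space $\cD^{p,q}_w=D(\cQ,L^p,\ell^q_w)$ consists of the $f\in\cS'(\R^d)$ for which
\[
\norm{f}_{\cD^{p,q}_w}=\big\|\{w_i\norm{\varphi_i(D)f}_{L^p}\}_{i\in I}\big\|_{\ell^q}<\infty.
\]
\end{Def}

The usual definition by a partition of unity gives an equivalent quasi-norm, and for dyadic coverings $\cD^{p,q}_{\omega^s}=B^s_{p,q}(\R^d)$; see \cite{BN,Tri}. As in \cite{BN}, the functions
\[
g_{i,n}=|T_i|^{-1/2}\tau_{A_i^{-t}n}\mathcal F^{-1}\varphi_i,\qquad(i,n)\in X:=I\times\Z^d,
\]
form a Parseval frame for $L^2(\R^d)$. We regard $X$ as an index set with positions $A_i^{-t}n$ and write $\cC f=\{\ip{f,g_\lambda}\}_{\lambda\in X}$. The operator $\cC$ maps $\cS$ to rapidly decreasing sequences and $\cS'$ to sequences of polynomial growth, both measured by $W(\lambda_0,\cdot)$ for a fixed $\lambda_0$. The synthesis operator $\cC^*$ maps in the opposite direction, and $\cC^*\cC=\Id$ on $\cS$ and $\cS'$.

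The Plancherel--P\'olya theorem states that $\norm{F}_{L^p}\asymp\norm{F|_{\Z^d}}_{\ell^p}$, $0<p\le\infty$, for $F\in\cS'$ with spectrum in a fixed compact subset of $(-\frac12,\frac12)^d$; cf.\ \cite[Section 1.3.3]{Tri}. After a change of variables it gives, for $f\in\cS'$,
\begin{equation}\label{eq:PP}
\norm{f}_{\cD^{p,q}_w}\asymp\norm{\cC f}_{\ell^{p,q}_v},\qquad\text{where }v=w|T|^{1/2-1/p}.
\end{equation}

\section{Nonstationary Gabor Frames}\label{Sec:3}
We now describe the systems under consideration. The definition places no upper bound on the time steps and does not ask for band-limited windows.

\begin{Def}[Adapted system]
Fix $k_0\in\mathbb N$. For $i\in I$ and $1\le k\le k_0$, let $h_{i,k}\in\cS(\R^d)$ and let $\Gamma_{i,k}$ be a lattice. The system $\{\tau_\gamma h_{i,k}:\gamma\in\Gamma_{i,k}\}_{i,k}$ is \emph{adapted} to $\cQ$ if the lattices $A_i^t\Gamma_{i,k}$ are uniformly separated and, for all $\nu\in\mathbb N_0^d$ and $N\in\mathbb N$,
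\begin{equation}\label{eq:adapted}
\sup_{\xi\in Q}\big|\partial^\nu_\xi[\hat h_{i,k}(T_j\xi)]\big|\le C_{\nu,N}|T_i|^{-1/2}\Delta(i,j)^{-N},\qquad i,j\in I.
\end{equation}
An \emph{adapted NSGF} is an adapted system that is a frame for $L^2(\R^d)$.
\end{Def}

\begin{Exa}\label{Exa:windows}
Let $\hat h_i=|T_i|^{-1/2}G_i\circ T_i^{-1}$. Then \eqref{eq:adapted} holds if $\{G_i\}$ is bounded in $C_c^\infty(Q)$. This includes the painless NSGFs of \cite{ON}, and also the same windows with arbitrarily larger time steps.

For an $\alpha$-modulation covering, that is, $r_i\asymp\omega_i^\alpha$ with $0\le\alpha<1$, it suffices that $\{G_i\}$ is bounded in $\cS$. Indeed, let $\xi\in Q_j$ and $y=1+|T_i^{-1}\xi|$. From $|\xi-\xi_i|\lesssim y\omega_i^\alpha$ we get $\omega_j/\omega_i\lesssim y$ and $\omega_i/\omega_j\lesssim y^{1/(1-\alpha)}$, so $\Delta(i,j)\lesssim y^C$. Gaussian and compactly supported windows are therefore allowed.
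\end{Exa}

We write an adapted system as $\{h_\lambda\}_{\lambda\in Y}$, where $\lambda=(i,k,\gamma)$ has band $i$ and position $\gamma$. Let $\cH f=\{\ip{f,h_\lambda}\}_\lambda$, and let $S=\cH^*\cH$ be the frame operator. With $v$ as in \eqref{eq:PP}, we say that the system \emph{characterizes} $\cD^{p,q}_w$ if
\[
\norm{f}_{\cD^{p,q}_w}\asymp\norm{\cH f}_{\ell^{p,q}_v},\qquad f\in\cD^{p,q}_w.
\]
This is \eqref{eq:intro}. The system is a \emph{Banach frame} if, in addition, $\cH$ has a bounded linear left inverse $\ell^{p,q}_v\to\cD^{p,q}_w$.

\begin{Lem}\label{Lem:reduce}
For an adapted system, $\cH:\cD^{p,q}_w\to\ell^{p,q}_v$ and $\cH^*:\ell^{p,q}_v\to\cD^{p,q}_w$ are bounded, and the matrix
\begin{equation}\label{eq:M}
Mc=(\cH\cC^*c,\;c-\cC\cC^*c)
\end{equation}
from $X$ to $Y\sqcup X$ is almost diagonal. The system characterizes $\cD^{p,q}_w$ if and only if $M$ is bounded below on $\ell^{p,q}_v$.
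\end{Lem}
\begin{proof}
Let $\lambda\in Y$ and $\mu\in X$ have bands $i$ and $j$. Write $\ip{g_\mu,h_\lambda}$ as an integral over $Q_j$, change variables by $T_j$, and integrate by parts. By \eqref{eq:adapted}, for every $N$,
\[
|\ip{g_\mu,h_\lambda}|\lesssim(|T_j|/|T_i|)^{1/2}\Delta(i,j)^{-N}\big(1+|A_j^t(x_\lambda-x_\mu)|\big)^{-N}\lesssim W(\lambda,\mu)^{d/2-N}.
\]
So $\cH\cC^*$ is almost diagonal, and likewise $\cC\cC^*$. Boundedness follows from \eqref{eq:PP} and Lemma \ref{Lem:Schur}. If the system characterizes $\cD^{p,q}_w$, then taking $f=\cC^*c$ gives $\norm{c}\lesssim\norm{\cC f}+\norm{c-\cC\cC^*c}\lesssim\norm{Mc}$. The converse follows from $M\cC f=(\cH f,0)$.
\end{proof}

\section{Lower Bounds for Almost Diagonal Matrices}\label{Sec:4}
In this section $M$ is any almost diagonal matrix, and $\norm{\cdot}$ is the unweighted quasi-norm of $\ell^{p_0,q_0}$ for fixed $0<p_0,q_0\le\infty$.

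We first group the bands by shape. Choose a maximal family $\{F_l\}$ among the $A_i$ with $\kappa(F_l,F_{l'})\ge2$ for $l\ne l'$. In the isotropic case take instead $F_l=2^l\Id$, $l\in\Z$. Assign to each band $i$ a \emph{level} $l$ with $\kappa(A_i,F_l)\le2$, and let $\one_l$ be the indicator of the indices of level $l$. The matrices $F_l^{-1}F_{l'}$ with $\kappa(F_l,F_{l'})\le R$ have norm at most $R$ and are $1/R$-separated. For each $l$ there are thus at most $CR^{2d^2}$ such $l'$.

Next we cut each level into blocks. Let $L\ge1$ be a parameter. A \emph{block} is a triple $\beta=(l,m,k)$ with $m,k\in\Z^d$, and its \emph{box} is
\[
B_\beta=\big\{(\xi,x):(L^{-1}F_l^{-1}\xi-m,\;L^{-1}F_l^tx-k)\in[0,1)^{2d}\big\}.
\]
Define $B_\beta^*$ in the same way with $[-1,2)^{2d}$. Let $\beta(\lambda)$ be the block that has the level of $\lambda$ and whose box contains $z_\lambda$. We write $\one_\beta$ for the indicator of $\{\lambda:\beta(\lambda)=\beta\}$ and $\one_\beta^*$ for that of $\{\lambda:z_\lambda\in B_\beta^*\}$. The second set may contain indices of all levels. By rescaling a fixed Lipschitz function we obtain cutoffs $\chi_\beta$ with values in $[0,1]$, equal to $1$ on $B_\beta$ and to $0$ outside $B_\beta^*$. We evaluate them at the points $z_\lambda$.

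To $\beta$ we associate the cell $(F_l,z_\beta)$ with $z_\beta=(F_lm,F_l^{-t}k)$. These cells do not depend on $L$. By the count of levels they satisfy \eqref{eq:sum}, with the pairs $(l,m)$ as bands. Since $|z/L-z_\beta|_{F_l}\lesssim1$ for $z\in B_\beta^*$, the following estimates hold with constants independent of $L$:
\begin{gather}
W(\beta(\lambda),\beta(\mu))\lesssim W(\lambda,\mu)\lesssim L\,W(\beta(\lambda),\beta(\mu)),\label{eq:b1}\\
W(\beta,\beta(\lambda))\lesssim\kappa(\beta,\lambda)\quad\text{if }z_\lambda\in B_\beta^*,\label{eq:b2}\\
|\chi_\beta(\lambda)-\chi_\beta(\mu)|\lesssim\min\Big(1,\frac{\kappa(\beta,\lambda)}L\Big)W(\lambda,\mu)\big(\one_\beta^*(\lambda)+\one_\beta^*(\mu)\big).\label{eq:b3}
\end{gather}
For fixed $L$, each block contains boundedly many indices, and each pair $(l,m)$ accounts for boundedly many bands, by \eqref{eq:count}.

The first result turns lower bounds with weights depending only on shape into localization in both time and frequency.

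\begin{Pro}\label{Pro:left}
Suppose that for each $N$ there is a $C_N$ such that
\begin{equation}\label{eq:hyp}
\norm{\one_lc}\le C_N\norm{\kappa(F_l,\cdot)^{-N}Mc}
\end{equation}
for all levels $l$ and all finitely supported $c$. Then for each $N$ there is a matrix $R$ with $RM=\Id$ and $|R_{\lambda\mu}|\lesssim W(\lambda,\mu)^{-N}$.
\end{Pro}
\begin{proof}
Fix $N$, and let $c$ be finitely supported. Put
\[
b_\beta(c)=\sup_{\beta'}W(\beta,\beta')^{-N}\norm{\one_{\beta'}c}.
\]
For a given block $\beta$, let $u(\lambda)=W(\beta,\beta(\lambda))$. Applying \eqref{eq:hyp} to $\chi_\beta c$, with a large exponent $N'$, and using \eqref{eq:b2}, we get
\[
\norm{\one_\beta c}\lesssim\norm{u^{-N'}Mc}+\norm{\kappa(\beta,\cdot)^{-N'}[M,\chi_\beta]c}.
\]
If the entry $[M,\chi_\beta]_{\lambda\mu}$ is non-zero, then $z_\lambda$ or $z_\mu$ lies in $B_\beta^*$. In both cases \eqref{eq:b1} and \eqref{eq:b2} give $u(\mu)\lesssim\kappa(\beta,\lambda)W(\lambda,\mu)$. By \eqref{eq:b3},
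\[
\kappa(\beta,\lambda)^{-N'}|[M,\chi_\beta]_{\lambda\mu}|\lesssim L^{-1}W(\lambda,\mu)^{N'}|M_{\lambda\mu}|\,u(\mu)^{1-N'}.
\]
Lemma \ref{Lem:Schur} now yields
\[
\norm{\one_\beta c}\lesssim\norm{u^{-N'}Mc}+L^{-1}\norm{u^{1-N'}c}\lesssim b_\beta(Mc)+L^{-1}b_\beta(c).
\]
In the last step we split the sequences into blocks and used \eqref{eq:sum} for blocks, with $N'-N$ large. Multiply by $W(\beta_0,\beta)^{-N}$ and take the supremum over $\beta$. By \eqref{eq:sub},
\[
b_{\beta_0}(c)\le Cb_{\beta_0}(Mc)+CL^{-1}b_{\beta_0}(c),
\]
where $C\ge1$ does not depend on $L$. We take $L=2C$ and absorb the last term, which is finite. The blocks now have bounded cardinality, so \eqref{eq:b1} gives
\[
|c_\lambda|\lesssim\sup_\mu W(\lambda,\mu)^{-N}|(Mc)_\mu|.
\]
Thus $W(\lambda,\cdot)^{-N}Mc\mapsto c_\lambda$ is a bounded functional on a subspace of $c_0$. By the Hahn--Banach theorem there is a row $\{R_{\lambda\mu}\}_\mu$ with $c_\lambda=\sum_\mu R_{\lambda\mu}(Mc)_\mu$ and $\sum_\mu|R_{\lambda\mu}|W(\lambda,\mu)^N\lesssim1$.
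\end{proof}

For isotropic coverings, the weights in \eqref{eq:hyp} can be pieced together from pure powers.

\begin{Lem}\label{Lem:kink}
Let $\cQ$ be isotropic. Suppose that for every $t\in[t_0,t_1]$ the matrix $M$ is bounded below on $\ell^{p_0,q_0}$ with the weight $2^{tl}$ on level $l$. Then there is an $\varepsilon\in(0,1]$ such that, with $\sigma(n)=2^{-\varepsilon|n|}\min(2^{t_0n},2^{t_1n})$,
\[
\norm{\one_lc}\lesssim\sup_{l'}\sigma(l'-l)\norm{\one_{l'}Mc}
\]
for all $l$ and all bounded $c$ with $\sup_{l'}\sigma(l'-l)\norm{\one_{l'}c}<\infty$.
\end{Lem}
\begin{proof}
For a function $\phi$ of the level, let $M_\phi=2^\phi M2^{-\phi}$, and write $M_t$ if $\phi$ is linear with slope $t$. If $\lambda,\mu$ have levels $a,b$, then $2^{|a-b|}\lesssim W(\lambda,\mu)$. So $t\mapsto M_t$ is norm continuous by Lemma \ref{Lem:Schur}. By compactness, $M_t$ is uniformly bounded below for $t\in[t_0-\varepsilon,t_1+\varepsilon]$ if $\varepsilon$ is small.

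Let $n$ be a large integer. Define $\phi$ on $\R$ by requiring that $\phi(l)=0$, that $\phi'=t_1+\varepsilon$ to the left of $l$, and that $\phi'$ then decreases with slope $-n^{-2}$ until it reaches $t_0-\varepsilon$, where it stays. Then $2^{\phi(l')}\asymp\sigma(l'-l)$, with constants that depend on $n$ but not on $l$. For $k\in\Z$ let $\theta_k(a)=(1-|a-k|/n)_+$, and put $G(c)=\sup_k\norm{\theta_kc}$.

With $t=\phi'(k)$, the entries of $M_t\theta_k-\theta_kM_\phi$ are
\[
M_{\lambda\mu}\big(2^{t(a-b)}\theta_k(b)-2^{\phi(a)-\phi(b)}\theta_k(a)\big).
\]
They vanish unless both $a$ and $b$ lie within $n+|a-b|$ of $k$. In that case
\[
|\phi(a)-\phi(b)-t(a-b)|\le\frac{2|a-b|^2}n,\qquad|\theta_k(a)-\theta_k(b)|\le\frac{|a-b|}n,
\]
and $2^{|b-k|/n}\le2^{1+|a-b|}$. The entries are therefore bounded in modulus by $Cn^{-1}W(\lambda,\mu)^C|M_{\lambda\mu}|2^{-|b-k|/n}$, with $C$ independent of $n$. Moreover, we have $2^{-|b-k|/n}\le2\sum_{j\in\Z}2^{-|j|}\theta_{k+jn}(b)$. For $c'=2^\phi c$ we obtain
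\[
\norm{\theta_kc'}\lesssim\norm{M_t\theta_kc'}\lesssim G(M_\phi c')+n^{-1}G(c'),
\]
uniformly in $n$, $k$ and $l$. By assumption $G(c')<\infty$. Fixing $n$ large gives $G(2^\phi c)\lesssim G(2^\phi Mc)$, which implies the claim.
\end{proof}

\section{Characterization of Decomposition Spaces}\label{Sec:5}
We can now say exactly which adapted systems characterize the whole scale.

\begin{The}\label{The:A}
For a system adapted to a structured covering $\cQ$, the following are equivalent.
\begin{enumerate}
\item It characterizes $\cD^{p,q}_w$ for all $0<p,q\le\infty$ and all tempered $w$.
\item For some $0<p_0,q_0\le\infty$ it characterizes $\cD^{p_0,q_0}_w$ for all tempered $w$.
\end{enumerate}
If $\cQ$ is isotropic, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] For some $0<p_0,q_0\le\infty$ and some tempered $w$, it characterizes $\cD^{p_0,q_0}_{w|T|^t}$ for all $t\in\R$.
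\end{enumerate}
Under these conditions the system is a Banach frame for every $\cD^{p,q}_w$, and $f\in\cS'$ belongs to $\cD^{p,q}_w$ if and only if $\cH f\in\ell^{p,q}_v$, where $v=w|T|^{1/2-1/p}$.
\end{The}
\begin{proof}
Clearly (1) implies (2) and (3). Let $M$ be the matrix \eqref{eq:M}. We first show that each of (2) and (3) gives the conclusion of Proposition \ref{Pro:left}.

Assume (2). For tempered $v$, let $K(v)$ be the supremum of $\norm{c}/\norm{Mc}$ over finitely supported $c\ne0$, with both quasi-norms taken in $\ell^{p_0,q_0}_v$. It is finite by Lemma \ref{Lem:reduce}. Each quotient is continuous on $\cW_N$, since $Mc$ decreases rapidly. By Lemma \ref{Lem:Baire}, $K$ is bounded on $\cW_N$. The weights $\kappa(F_l,\cdot)^{-N}$ lie in $\cW_N$ and are at least $2^{-N}$ on level $l$. This proves \eqref{eq:hyp}.

Assume (3), and let $u=w|T|^{1/2-1/p_0}$. Lemma \ref{Lem:kink} on $[-N,N]$ gives \eqref{eq:hyp} for the matrix $uMu^{-1}$. Since $u$ is tempered, conjugating its left inverses gives left inverses of $M$ with any prescribed order of decay.

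Now let $p,q,w$ be arbitrary and $f\in\cS'$. Choose a left inverse $R$ whose order of decay is large compared with the growth of $\cC f$, and large enough for $R$ to be bounded on $\ell^{p,q}_v$. The double sum defining $RM\cC f$ converges absolutely, so $\cC f=R(\cH f,0)$. Hence $\cH f\in\ell^{p,q}_v$ implies $f\in\cD^{p,q}_w$. For $f\in\cD^{p,q}_w$ the sequence $v\,\cC f$ is bounded, so a single $R$ serves for all such $f$. Then $a\mapsto\cC^*R(a,0)$ is a bounded left inverse of $\cH$, and (1) follows.
\end{proof}

\begin{Rem}
For a painless NSGF with time steps $a_i$, Parseval's identity gives
\[
\sum_iw_i^2\sum_n|\ip{f,h_{i,n}}|^2=\int|\hat f|^2\sum_iw_i^2a_i^{-d}|\hat h_i|^2\,d\xi.
\]
The frame condition is $\sum_ia_i^{-d}|\hat h_i|^2\asymp1$, and $\hat h_i$ is supported in $Q_i$. So (2) holds with $p_0=q_0=2$, and we recover \cite[Theorem 5.1]{ON}.
\end{Rem}

For a single space, a compact interval of weights is enough.

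\begin{The}\label{The:B}
Let $\cQ$ be isotropic, let $w$ be tempered, and let $0<p,q,p_0\le\infty$. Put
\begin{align*}
t_-&=\Big(\frac1{p_0}-\frac1p\Big)_++\Big(\frac1q-\frac1{\max(p,p_0)}\Big)_+,\\
t_+&=\Big(\frac1p-\frac1{p_0}\Big)_++\Big(\frac1{\min(p,p_0)}-\frac1q\Big)_+.
\end{align*}
If $\cQ$ is dyadic, omit the second term in both formulas. An adapted system that characterizes $\cD^{p_0,p_0}_{w|T|^{1/p_0-1/p+t}}$ for every $t\in[-t_-,t_+]$ also characterizes $\cD^{p,q}_w$.

In particular, a system adapted to a dyadic covering characterizes $B^s_{p,q}$ for all $q$ if it characterizes $B^{s_0}_{p_0,p_0}$ for every $s_0$ in the closed interval with endpoints $s$ and $s+d(1/p_0-1/p)$.
\end{The}
\begin{proof}
Let $v=w|T|^{1/2-1/p}$, and replace the matrix $M$ of \eqref{eq:M} by $vMv^{-1}$. We must show that it is bounded below on $\ell^{p,q}$. By Lemma \ref{Lem:reduce}, we may apply Lemma \ref{Lem:kink} with $q_0=p_0$ on $[-dt_-,dt_+]$. Here
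\[
\sigma(n)=2^{-\varepsilon|n|}/\Theta(n),\qquad\Theta(n)=\max(2^{dt_-n},2^{-dt_+n}).
\]
For a sequence $c$ and a level $l$, take the $\ell^{p_0}$ quasi-norm of $c$ on $\{\lambda:z_\lambda\in B_{(l,m,k)}\}$, then the $\ell^p$ quasi-norm in $k$, and then the $\ell^q$ quasi-norm in $m$. Call the result $N_l(c)$, and set
\[
a_l(c)=N_l(\one_lc),\qquad\tnorm{c}=\norm{\{a_l(c)\}_l}_{\ell^q}.
\]
For fixed $L$ we have $\tnorm{c}\asymp\norm{c}_{\ell^{p,q}}$. All constants below are independent of $L$.

\emph{Step 1: almost diagonal matrices are bounded for $\tnorm{\cdot}$.} Note that $\tnorm{c}$ is the $\ell^{p,q}$ quasi-norm of the sequence $\{\norm{\one_\beta c}_{p_0}\}_\beta$. If $M'$ is almost diagonal, then \eqref{eq:b1} and Lemma \ref{Lem:Schur} show that $\one_\beta M'\one_{\beta'}$ has norm $\lesssim W(\beta,\beta')^{-N}$ on $\ell^{p_0}$ for every $N$. Consequently $\norm{\one_\beta M'c}_{p_0}\lesssim\sum_{\beta'}W(\beta,\beta')^{-N}\norm{\one_{\beta'}c}_{p_0}$ for every $N$. The proof of Lemma \ref{Lem:Schur}, applied to the blocks, gives the claim.

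\emph{Step 2: comparison of levels.} We claim that
\begin{equation}\label{eq:compare}
N_l(\one_{l'}c)\lesssim\Theta(l'-l)\,a_{l'}(c).
\end{equation}
Let $l_1\le l_2$ be the two levels, and let $n=2^{d(l_2-l_1)}$. A box of level $l$ is the product of a frequency cube of side $L2^l$ and a time cube of side $L2^{-l}$, and the grids are nested. Define $N_*$ like $N_l$, using frequency cubes of side $L2^{l_1}$ and time cubes of side $L2^{-l_2}$. A box of level $l_1$ consists of $n$ of these small boxes with a common frequency cube. H\"older's inequality gives
\[
n^{-(1/p-1/p_0)_+}N_*\le N_{l_1}\le n^{(1/p_0-1/p)_+}N_*.
\]
A box of level $l_2$ consists of $n$ small boxes with a common time cube. Let $j$ enumerate them. Minkowski's inequality gives
\[
\norm{\cdot}_{\ell_j^{\max(p,p_0)}(\ell^p_k)}\le\norm{\cdot}_{\ell^p_k(\ell^{p_0}_j)}\le\norm{\cdot}_{\ell_j^{\min(p,p_0)}(\ell^p_k)},
\]
and then H\"older's inequality in $j$ gives
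\[
n^{-(1/q-1/\max(p,p_0))_+}N_*\le N_{l_2}\le n^{(1/\min(p,p_0)-1/q)_+}N_*.
\]
Thus $N_{l_1}\le n^{t_-}N_{l_2}$ and $N_{l_2}\le n^{t_+}N_{l_1}$, which is \eqref{eq:compare}. If $\cQ$ is dyadic, each level has boundedly many bands. Then $\one_{l'}c$ meets boundedly many frequency cubes, so $N_{l_2}\asymp N_*$ on this sequence, and the second terms in $t_\pm$ are not needed.

\emph{Step 3: localization.} Let $c\in\ell^{p,q}$, and let $\beta$ be a block of level $l$. By \eqref{eq:compare}, Lemma \ref{Lem:kink} applies to $\chi_\beta c$. With $\rho=\min(1,p,q,p_0)$ it gives
\begin{equation}\label{eq:local}
\norm{\one_\beta c}_{p_0}^\rho\lesssim\sum_{l'}\sigma(l'-l)^\rho\norm{\one_{l'}M\chi_\beta c}_{p_0}^\rho.
\end{equation}
Let $M'_{\lambda\mu}=W(\lambda,\mu)|M_{\lambda\mu}|$. By \eqref{eq:b3} and $\min(1,y)\le y^{\varepsilon/2}$, on level $l'$ we have
\[
|M\chi_\beta c|\lesssim\one_\beta^*|Mc|+L^{-\varepsilon/2}2^{\varepsilon|l-l'|/2}\big(\one_\beta^*M'|c|+M'(\one_\beta^*|c|)\big).
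\]
By Lemma \ref{Lem:Schur}, the last term satisfies, for every $N$,
\[
\norm{\one_{l'}M'(\one_\beta^*|c|)}_{p_0}^\rho\lesssim\sum_{l''}2^{-N\rho|l'-l''|}\norm{\one_\beta^*\one_{l''}c}_{p_0}^\rho.
\]
Insert these bounds in \eqref{eq:local} and take the $\ell^{q/\rho}_m(\ell^{p/\rho}_k)$ norm. Each $B_\beta^*$ is a union of $3^{2d}$ adjacent boxes of level $l$, so we can use \eqref{eq:compare}. Since $\Theta(l''-l)\le\Theta(l''-l')\Theta(l'-l)$, we get, for $N$ large,
\begin{align*}
a_l(c)^\rho\lesssim{}&\sum_{l'}2^{-\varepsilon\rho|l-l'|}a_{l'}(Mc)^\rho\\
&+L^{-\varepsilon\rho/2}\sum_{l'}2^{-\varepsilon\rho|l-l'|/2}\Big(a_{l'}(M'|c|)^\rho+\sum_{l''}2^{-|l'-l''|}a_{l''}(c)^\rho\Big).
\end{align*}
Young's inequality in $\ell^{q/\rho}$ and Step 1 yield $\tnorm{c}\lesssim\tnorm{Mc}+L^{-\varepsilon/2}\tnorm{c}$. Since $\tnorm{c}<\infty$, a large choice of $L$ completes the proof.
\end{proof}

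The interval for Besov spaces is optimal, as the following variant of the wavelet examples in \cite[Chapter 4]{Mey} shows.

\begin{Exa}[No point can be omitted]
The inhomogeneous Meyer basis of $L^2(\R^d)$ is adapted to any dyadic covering: attach the functions of scale $2^{-j}$ to a band with $\omega_i\asymp2^j$, and let the unused windows be zero. Since $S=\Id$, it characterizes all Besov spaces by Lemma \ref{Lem:reduce}. Let $\psi_{j,k}$, $j\ge0$, $k\in\Z^d$, be the basis functions generated by one of its mother wavelets.

Fix $a>0$ and $\vartheta\in[0,d]$. Choose sets $E_j$, each equal to $\{0\}$ or $\{0,1\}^d$, such that $\pi_j:=\prod_{j'<j}\#E_{j'}\asymp2^{(d-\vartheta)j}$. For $e\in E_j$, replace $\psi_{j+1,2k+e}$ by
\[
\psi_{j+1,2k+e}-a(\#E_j)^{-1/2}\psi_{j,k},
\]
and keep the rest of the basis. The new system is adapted, with $2^d$ windows on the lattice $2^{-j}\Z^d$ in place of $\psi_{j+1,0}$. The coefficients $c_{j,k}=\ip{f,\psi_{j,k}}$ become $(\Id-aU)c$, where $(Uc)_{j+1,2k+e}=(\#E_j)^{-1/2}c_{j,k}$ for $e\in E_j$ and the other entries of $Uc$ vanish.

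The coefficient weight $2^{j(s+d/2-d/p)}$ of $B^s_{p,q}$ is equivalent to $u^j\pi_j^{1/2-1/p}$, where $u=2^{s+\vartheta(1/2-1/p)}$. For the latter weight $U/u$ is an isometry. So $\Id-aU$ is bounded below if $au\ne1$. If $au=1$, let $c^0$ be the unit sequence at $(0,0)$ and put $c=\sum_{j=0}^{2n}\min(j,2n-j)(aU)^jc^0$. Then $\norm{c}\asymp n^{1+1/q}$, whereas $\norm{c-aUc}\asymp n^{1/q}$. The system therefore fails to characterize $B^s_{p,q}$ exactly when
\[
s+\vartheta(1/2-1/p)=-\log_2a.
\]
This is an arbitrary line with slope in $[0,d]$ in the $(1/p,s)$-plane. For any $s_0$ in the interval of Theorem \ref{The:B}, one such line passes through $(1/p,s)$ and $(1/p_0,s_0)$. The corresponding system characterizes $B^{s'}_{p_0,p_0}$ for all $s'\ne s_0$, but not $B^s_{p,q}$.
\end{Exa}

We do not claim that the interval in Theorem \ref{The:B} is optimal for non-dyadic coverings. For many of them no weighted test is needed at all, as we show next.

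\section{Banach Frames for Decomposition Spaces}\label{Sec:6}
In this section we determine the coverings for which the frame inequality in $L^2$ suffices. A \emph{profile} is a non-increasing function $\eta:[1,\infty)\to(0,1)$ such that $t^N\eta(t)$ is bounded for every $N$. A \emph{chain} is any finite sequence $\mathbf i=(i_0,\dots,i_n)$ in $I$, and we put $\eta(\mathbf i)=\prod_{k=1}^n\eta(\Delta(i_{k-1},i_k))$.

\begin{Def}[Subexponential covering]
We call $\cQ$ \emph{subexponential} if, for every profile $\eta$,
\[
\sup_{\mathbf i}\kappa(i_0,i_n)\,\eta(\mathbf i)<\infty.
\]
\end{Def}

Profiles equal to $e^{-\varepsilon}$ on $[1,R]$ show that $n$ steps of bounded length can then distort the shape of $Q_i$ only by a factor $e^{o(n)}$. The tail of the profile accounts for the frequency tails of the windows. Given a tempered weight $v$ and a profile $\eta$, we call $\eta(\mathbf i)v_{i_n}/v_{i_0}$ the \emph{value} of the chain.

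\begin{Lem}\label{Lem:chains}
Suppose the values for $v$ and $\eta$ are unbounded. Then there is a sequence of pairwise disjoint chains, without repeated indices, whose values tend to infinity. The same holds for $v$ and suitable profiles $\eta'$ with $\eta'(1)$ arbitrarily small.
\end{Lem}
\begin{proof}
Values multiply under concatenation, and single steps have bounded value. Let $J\subset I$ be finite. Chains with both endpoints in $J$ have bounded value. Cutting a chain at its first and last visits to $J$, we see that the chains avoiding $J$ have unbounded values. Deleting a loop increases the value. So the required chains can be selected successively.

For the last claim, let $\eta'(t)=\eta(1)^{m-1}\eta(t^{1/m})$ with $m$ a large integer. Some step in $(i_0,\dots,i_m)$ has length at least $\Delta(i_0,i_m)^{1/m}$, so $\eta(i_0,\dots,i_m)\le\eta'(\Delta(i_0,i_m))$. Keeping every $m$-th index of each chain, and dropping fewer than $m$ final steps, gives unbounded values for $\eta'$.
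\end{proof}

\begin{Exa}\label{Exa:radial}
Let $\cQ$ be isotropic with $r_i\asymp r(\omega_i)$, where $r(t)$ is non-decreasing and $r(t)/t$ is non-increasing. Then $\cQ$ is subexponential if and only if $r(t)/t\to0$.

Indeed, suppose that $r(t)/t\to0$, and let $\eta$ be a profile. We have $\omega_j/\omega_i\le1+\Delta(i,j)r_i/\omega_i$, and $\eta(t)(1+\varepsilon t)\le1$ for all $t$ if $\varepsilon$ is small. For $v=\omega$, all steps outside some finite set therefore have value at most $1$. By Lemma \ref{Lem:chains} the values of all chains are bounded. It remains to note that $\kappa(i,j)\lesssim\max(\omega_i/\omega_j,\omega_j/\omega_i)$ and that chains can be reversed.

If $r(t)/t\not\to0$, then $\cQ$ is dyadic. Choose $Q_{i_k}\ni(2^k,0,\dots,0)$. These steps have length at most some $R$, and $\kappa(i_0,i_n)\asymp2^n$. A profile equal to $3/4$ on $[1,R]$ violates the condition.

In particular, all $\alpha$-modulation coverings with $\alpha<1$ are subexponential. Cartesian products of subexponential coverings are again subexponential, which gives anisotropic examples.
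\end{Exa}

On subexponential coverings there is a Wiener lemma.

\begin{Pro}\label{Pro:Wiener}
Let $\cQ$ be subexponential. If $G$ is almost diagonal and invertible on $\ell^2(X)$, then $G^{-1}$ is almost diagonal.
\end{Pro}
\begin{proof}
Choose a profile $\eta_0$ with $|G_{\lambda\mu}|\lesssim\eta_0(W(\lambda,\mu))$, and let $\eta=\eta_0^\varepsilon$ with $0<\varepsilon\le1/4$. Fix $\lambda_0\in X$ and put
\[
u(\lambda)=\sup\prod_{k=1}^n\eta(W_k),\qquad W_k=W(\lambda_{k-1},\lambda_k),
\]
where the supremum is over all sequences $\lambda_0,\dots,\lambda_n=\lambda$ in $X$ with $n\ge0$. Let $u_a=\max(u,a)$ for $0<a<1$. Then $a\le u_a\le1=u_a(\lambda_0)$, and $u_a(\mu)/u_a(\lambda)$ lies between $\eta(W(\lambda,\mu))$ and its reciprocal. The entries of $u_a^{-1}Gu_a-G$ are thus dominated by $\eta_0(\eta_0^{-\varepsilon}-1)\lesssim\varepsilon\eta_0^{1/2}$, evaluated at $W(\lambda,\mu)$. By Lemma \ref{Lem:Schur} this matrix has norm $O(\varepsilon)$ on $\ell^2$, uniformly in $a$ and $\lambda_0$. For a small fixed $\varepsilon$ we get $\norm{u_a^{-1}G^{-1}u_a}\le2\norm{G^{-1}}$. Letting $a\to0$ gives
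\[
|(G^{-1})_{\lambda\lambda_0}|\le2\norm{G^{-1}}\,u(\lambda).
\]

To estimate $u$, fix $N$, let $\eta_1=\eta^{1/(3N)}$, and put $Z=\prod_k\eta_1(W_k)^{-1}$ for a given sequence. Since $W\ge\Delta$ and $\cQ$ is subexponential, $\kappa(\lambda_j,\lambda_k)\lesssim Z$ for all $j,k$. Since $\eta_1$ is a profile, also $W_k\lesssim Z$ and $n+1\lesssim Z$. Hence
\[
W(\lambda_0,\lambda_n)\le\kappa(\lambda_0,\lambda_n)+\sum_{k=1}^n\big(\kappa(\lambda_0,\lambda_k)+\kappa(\lambda_n,\lambda_k)\big)W_k\lesssim Z^3.
\]
Therefore $\prod_k\eta(W_k)=Z^{-3N}\lesssim W(\lambda_0,\lambda_n)^{-N}$, and so $u(\lambda)\lesssim W(\lambda_0,\lambda)^{-N}$.
\end{proof}

On every other covering the frame inequality is insufficient, even for nearly tight frames.

\begin{Pro}\label{Pro:counter}
Suppose $\cQ$ is not subexponential, and let $0<p,q\le\infty$. There are a tempered weight $w$ and adapted NSGFs, with band-limited windows and frame bounds arbitrarily close to $1$, that do not characterize $\cD^{p,q}_w$. If $\cQ$ is isotropic and $p\ne2$, one can take $w=1$.
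\end{Pro}
\begin{proof}
\emph{Step 1: the weight.} Let $\eta$ be a profile violating the definition. For tempered $v$, let $K(v)$ be the supremum of the values of all chains. If $K$ were always finite, Lemma \ref{Lem:Baire} would bound it on the weights $\kappa(i,\cdot)\in\cW_1$, contrary to the choice of $\eta$. So the values are unbounded for some $v$, and we put $w=v|T|^{1/p-1/2}$. If $\cQ$ is isotropic and $p\ne2$, then $\kappa(i,j)=\max(r_i/r_j,r_j/r_i)$. Reversing chains if necessary, we can then take $v=|T|^{1/2-1/p}$ and the profile $\eta^{d|1/2-1/p|}$.

Select disjoint chains by Lemma \ref{Lem:chains}, with $\eta(1)$ as small as we please. Let $I_0$ be the set of their non-initial indices. For $j\in I_0$, let $j^-$ be the predecessor of $j$, and put $\Delta_j=\Delta(j^-,j)$.

\emph{Step 2: a shift along the chains.} We use the notation of Lemma \ref{Lem:PU}. Fix $\phi\in\cS$ with $\phi\ge0$, $\norm{\phi}_2=1$ and spectrum in $B(0,\delta/2)$. Let $m>\sqrt d/\delta$ be a large integer, and let $\Gamma_j=mA_j^{-t}\Z^d$. Going along each chain, choose $\zeta_j\in T_jB(y_j,\delta/2)$ with
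\begin{equation}\label{eq:phase}
\zeta_j-\zeta_{j^-}\in m^{-1}A_j\Z^d,\qquad j\in I_0.
\end{equation}
The function $\phi_j(x)=|T_j|^{1/2}e^{2\pi i\zeta_j\cdot x}\phi(A_j^tx)$ has spectrum in $O_j$. So $\cC\phi_j$ is supported in band $j$, where its entries have modulus $\phi(n)$. Moreover,
\begin{equation}\label{eq:corr}
\ip{\tau_\gamma\phi_j,\tau_{\gamma'}\phi_j}=e^{2\pi i\zeta_j\cdot(\gamma'-\gamma)}E(A_j^t(\gamma-\gamma')),\qquad E(y):=\ip{\phi,\tau_y\phi}\ge0,
\end{equation}
with $E(0)=1$. Define
\[
U_jf=\sum_{\gamma\in\Gamma_j}\ip{f,\tau_\gamma\phi_{j^-}}\tau_\gamma\phi_j,\qquad U=\sum_{j\in I_0}\eta(\Delta_j)U_j.
\]
Since $E(y)\lesssim|y|^{-d-1}$, Schur's test for the Gram matrices \eqref{eq:corr} shows that the $\Gamma_j$-translates of $\phi_j$, and those of $\phi_{j^-}$, have Bessel bound at most $1+C(\Delta_j/m)^{d+1}$. The same number bounds $\norm{U_j}$ on $L^2$. The sets $O_j$ are disjoint and $j\mapsto j^-$ is injective, so
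\[
\norm{U}=\sup_j\eta(\Delta_j)\norm{U_j}\le\eta(1)+C'm^{-d-1}.
\]
This can be made arbitrarily small.

\emph{Step 3: the frame.} Let $h_\lambda=g_\lambda-U^*g_\lambda$, $\lambda\in X$. Then $\cH f=\cC(f-Uf)$, so this is a frame with bounds $(1\pm\norm{U})^2$. We have $U^*g_{j,n}=\eta(\Delta_j)U_j^*g_{j,n}$ for $j\in I_0$, and $U^*g_{j,n}=0$ otherwise. As $U_j^*$ commutes with translations by $\Gamma_j$, band $j$ consists of the $\Gamma_j$-translates of the $m^d$ windows $h_{j,n}$, $n\in\{0,\dots,m-1\}^d$. For these $n$,
\[
\widehat{U_j^*g_{j,n}}(\xi)=\hat\phi_{j^-}(\xi)\sum_{\gamma\in\Gamma_j}c_\gamma e^{-2\pi i\gamma\cdot\xi},\qquad|c_\gamma|=\phi(n-A_j^t\gamma).
\]
This function vanishes on $Q_k$ unless $Q_k$ meets $Q_{j^-}$, and in that case $\Delta(j,k)\asymp\Delta_j$. After composition with $T_k$, its derivative of order $\nu$ is then $O(|T_j|^{-1/2}\Delta_j^{d/2+|\nu|})$. The factor $\eta(\Delta_j)$ decreases rapidly, so \eqref{eq:adapted} holds.

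\emph{Step 4: failure of the lower bound.} Let $\mathbf i=(i_0,\dots,i_n)$ be one of the chains, and let $f=\sum_{k=0}^nU^k\phi_{i_0}\in\cS$. The $k$-th term has spectrum in $O_{i_k}$, and $U^{n+1}\phi_{i_0}=0$. Hence $\cH f=\cC\phi_{i_0}$ and $\norm{\cH f}_{\ell^{p,q}_v}\lesssim v_{i_0}$. On the other hand, with $\gamma_0=\gamma_{n+1}=0$,
\[
\ip{f,\phi_{i_n}}=\eta(\mathbf i)\sum_{\gamma_1\in\Gamma_{i_1}}\cdots\sum_{\gamma_n\in\Gamma_{i_n}}\prod_{k=0}^n\ip{\tau_{\gamma_k}\phi_{i_k},\tau_{\gamma_{k+1}}\phi_{i_k}}.
\]
By \eqref{eq:corr}, each product has the phase $\exp\big(2\pi i\sum_{k=1}^n\gamma_k\cdot(\zeta_{i_{k-1}}-\zeta_{i_k})\big)$, which equals $1$ by \eqref{eq:phase}. All products are thus non-negative, and the one with all $\gamma_k=0$ equals $1$. It follows that
\[
\eta(\mathbf i)\le\ip{\cC f,\cC\phi_{i_n}}\lesssim\norm{(\cC f)|_{i_n}}_{\ell^\infty}\lesssim v_{i_n}^{-1}\norm{f}_{\cD^{p,q}_w}.
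\]
So $\norm{f}_{\cD^{p,q}_w}/\norm{\cH f}_{\ell^{p,q}_v}$ is at least a constant times the value of the chain, and these values tend to infinity.
\end{proof}

Together, the two propositions give the main result of this section.

\begin{The}\label{The:C}
For a structured covering $\cQ$, the following are equivalent.
\begin{enumerate}
\item $\cQ$ is subexponential.
\item The frame operator of every adapted NSGF is invertible on $\cD^{p,q}_w$ for all $0<p,q\le\infty$ and all tempered $w$.
\item Every adapted NSGF characterizes $\cD^{p,q}_w$ for all $0<p,q\le\infty$ and all tempered $w$.
\end{enumerate}
In this case every adapted NSGF is a Banach frame for these spaces, the matrix $\{\ip{S^{-1}h_\lambda,g_\mu}\}$ is almost diagonal, and for $p,q<\infty$
\begin{equation}\label{eq:expansion}
f=\sum_\lambda\ip{f,h_\lambda}S^{-1}h_\lambda=\sum_\lambda\ip{f,S^{-1}h_\lambda}h_\lambda,\qquad f\in\cD^{p,q}_w,
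\end{equation}
with unconditional convergence.
\end{The}
\begin{proof}
Assume (1), and let $M$ be the matrix \eqref{eq:M} of an adapted NSGF. It is bounded below on $\ell^2$. Therefore
\[
G=M^*M=\cC S\cC^*+\Id-\cC\cC^*
\]
is invertible on $\ell^2(X)$, and $G^{-1}$ is almost diagonal by Proposition \ref{Pro:Wiener}. In particular, $G^{-1}$ inverts $G$ on sequences of polynomial growth. Since $G\cC=\cC S$ and $\cC^*G=S\cC^*$, the operator $\cC^*G^{-1}\cC$ inverts $S$ on $\cS$ and $\cS'$. It is bounded on each $\cD^{p,q}_w$, which proves (2). The matrix $\cC S^{-1}\cH^*=G^{-1}\cC\cH^*$ is a product of almost diagonal matrices, and so is almost diagonal.

If (2) holds, then $S^{-1}\cH^*$ is a bounded left inverse of $\cH$. This gives (3) and the Banach frame property. The expansions \eqref{eq:expansion} are the identities $f=S^{-1}\cH^*\cH f=\cH^*\cH S^{-1}f$. They converge unconditionally because the unit sequences form an unconditional basis of $\ell^{p,q}_v$ for $p,q<\infty$. Finally, (3) implies (1) by Proposition \ref{Pro:counter}.
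\end{proof}

By Examples \ref{Exa:windows} and \ref{Exa:radial}, the theorem applies to every $\alpha$-modulation frame for $L^2$ with a Schwartz window and $0\le\alpha<1$, whatever its frame bounds.

\section{Application to Nonlinear Approximation Theory}\label{Sec:7}
Thresholding can now be treated as in \cite[Section 7]{ON}, without the painless assumption. Consider an adapted NSGF on a subexponential covering. Let $0<p_1<p<\infty$ and $\theta=1/p_1-1/p$, and let $w$ be tempered. The spaces $\cD^{p,p}_w$ and $\cD^{p_1,p_1}_{w|T|^\theta}$ have the same coefficient weight $v=w|T|^{1/2-1/p}$. For $f$ in the second space, let $f_n$ be the sum of the $n$ terms of the first series in \eqref{eq:expansion} for which $|v\,\cH f|$ is largest. Removing the $n$ largest entries from a sequence $c$ leaves an $\ell^p$ quasi-norm of at most $n^{-\theta}\norm{c}_{\ell^{p_1}}$. Since $\cH$ and $S^{-1}\cH^*$ are bounded, we obtain the Jackson inequality
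\[
\norm{f-f_n}_{\cD^{p,p}_w}\lesssim n^{-\theta}\norm{f}_{\cD^{p_1,p_1}_{w|T|^\theta}}.
\]
On an arbitrary structured covering, the same bound holds for every system satisfying the conditions of Theorem \ref{The:A}, with the left inverse constructed there in place of $S^{-1}\cH^*$.

\end{document}
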